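\documentclass[reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\providecommand{\abs}[1]{\lvert#1\rvert}
\providecommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\erf}{erf}

\begin{document}
\title[Kalai's conjecture for symmetric voting rules]
{Kalai's conjecture on Condorcet winner probabilities for symmetric voting rules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 91B12; Secondary 60C05, 06E30, 91B14}
\keywords{Condorcet winner, Kalai's conjecture, majority rule, noise stability, Bernoulli sums}

\begin{abstract}
An odd number $n$ of voters rank $m$ alternatives independently and uniformly at random.
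Every pairwise contest is decided by one neutral rule, invariant under a transitive group of permutations of the voters.
We prove that for $m=3,4$ and every odd $n$, majority rule and its reversal are the only such rules that maximize the probability of a Condorcet winner.
For $m=3$ this settles a conjecture of Kalai, which the Majority Is Stablest theorem gives only up to an error that vanishes as $n\to\infty$.
We obtain the same exact conclusion for each $m$ when $n$ is large, and for each $n$ when $m$ is large.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $n$ be odd, and let $n$ voters rank $m$ alternatives independently and uniformly at random.
A \emph{rule} is a function $f\colon\{-1,1\}^n\to\{-1,1\}$ with $f(-x)=-f(x)$.
To compare alternatives $a$ and $b$, put $x_i=1$ if voter $i$ prefers $a$ and $x_i=-1$ otherwise, and say that $a$ defeats $b$ if $f(x)=1$.
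We write $C_f(m)$ for the probability that there is a Condorcet winner, that is, an alternative defeating all the others.
For the majority rule $M(x)=\sgn(x_1+\dots+x_n)$ we write $C(m,n)$.
Reversing all rankings shows that $C_{-f}(m)=C_f(m)$.

The dictatorship $f(x)=x_1$ always has a winner, so the search for a best rule is of interest only under a fairness condition.
Following Kalai \cite{Kalai2002}, we call $f$ \emph{symmetric} if it is invariant under some transitive group of permutations of the voters.
For example, nine voters may form three districts of three, with each contest going to the alternative that carries two districts.
This rule is symmetric and has $C_f(3)\approx0.899$, whereas $C(3,9)\approx0.922$.

Kalai \cite{Kalai2002} expressed $C_f(3)$ through the Fourier coefficients of $f$ and conjectured that majority maximizes it among symmetric rules; see also the account in \cite{MOO2010}.
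He proved the bound $C_f(3)\le 0.9192+o(1)$, to be compared with Guilbaud's limit $C(3,n)\to0.9122\ldots$ \cite{Guilbaud1952}.
The Majority Is Stablest theorem, conjectured in \cite{KKMO2007} and proved by Mossel, O'Donnell, and Oleszkiewicz \cite{MOO2010}, gives $C_f(3)\le C(3,n)+o(1)$.
Isaksson and Mossel \cite{IM2012} obtained the corresponding asymptotic bound for every fixed $m$ and rules with small influences.
These results do not identify the best rule for a given $n$, since many symmetric rules differ from majority on a set far smaller than the error term.
To our knowledge, the exact statement has remained open.

We prove it here for every odd $n$.
The proof needs only that the numbers $\E[f(x)x_i]$ agree, where $x$ is uniform on $\{-1,1\}^n$.
This holds for every symmetric rule.

\begin{theorem}\label{thm01}
Let $n$ be odd, and let $f\ne\pm M$ be a rule for which $\E[f(x)x_i]$ does not depend on $i$.
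Then
\[
C_f(3)<C(3,n)\qquad\text{and}\qquad C_f(4)<C(4,n).
\]
\end{theorem}

\begin{theorem}\label{thm02}
The inequality $C_f(m)<C(m,n)$ holds for all symmetric rules $f\ne\pm M$ in each of the following cases:
\begin{enumerate}
\item[(a)] $m\ge3$ is arbitrary, and $n$ is odd and larger than some $n_0(m)$;
\item[(b)] $n$ is an arbitrary odd number, and $m$ is larger than some $m_0(n)$.
\end{enumerate}
\end{theorem}

We do not estimate $n_0(m)$, and we do not prove the inequality for all pairs $(m,n)$ with $m\ge5$.

Our method comes from the proof by Kim and Shin \cite{KS2026} of Kelly's monotonicity conjectures for odd electorates.
They write $C(m,n)$ as an integral over the parameters of independent Bernoulli variables, add or remove a voter to reach the tie probability of an even collection, and integrate by parts in log-odds coordinates.
We keep the electorate fixed and vary the rule.
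Removing a voter expresses the first-order loss from departing from majority as a sum of tie probabilities.
The second-order gain is also controlled by a point probability of a Bernoulli sum, and symmetry makes it smaller than the loss.
For larger $m$, integration by parts along a common shift of the log-odds shows that loss and gain are multiplied by asymptotically the same factor.

Section~\ref{sec2} contains the basic identities and estimates.
Theorem~\ref{thm01} is proved in Section~\ref{sec3} by elementary means, and Theorem~\ref{thm02} in Section~\ref{sec4}.

\section{Preliminaries}\label{sec2}

For $g\colon\{-1,1\}^n\to\mathbb R$, write $g(x)=\sum_B\hat g(B)\prod_{i\in B}x_i$.
A pair $(x,y)$ is \emph{$r$-correlated} if $x$ and $y$ are uniform on $\{-1,1\}^n$, the pairs $(x_i,y_i)$ are independent, and $\E x_iy_i=r$.
For such a pair, set
\[
\Stab_r(g)=\E[g(x)g(y)]=\sum_B r^{\abs B}\hat g(B)^2 .
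\]
We use two values of $r$, and abbreviate
\[
\Stab(g)=\Stab_{1/3}(g),\qquad \norm g_*^2=\Stab_{\sqrt3/2}(g).
\]
Let $S=x_1+\dots+x_n$, $s=S/\sqrt n$, and $a_n=\E\abs s$.
For odd $n$, Wallis' inequality gives
\begin{equation}\label{eq:wallis}
a_n=\frac{\sqrt n}{2^{n-1}}\binom{n-1}{(n-1)/2}\ge\sqrt{2/\pi}>0.797 .
\end{equation}
Define the nondecreasing function
\[
\omega(t)=\frac{t}{1+t^2/4}\quad(0\le t\le2),\qquad \omega(t)=1\quad(t\ge2).
\]
We measure a set $A\subset\{-1,1\}^n$ by
\[
\alpha(A)=\E[\one_A\abs s],\qquad \ell(A)=\E[\one_A\,\omega(\abs s)].
\]

\subsection{Integral representation of $C_f(m)$}
Let $\xi$ be uniform on $(-1,1)^n$.
Given $\xi$, let $X$ and $Y$ be independent vectors in $\{-1,1\}^n$, each with independent coordinates of means $\xi_1,\ldots,\xi_n$.
Put
\[
Wg=\E[g(X)\mid\xi]=\sum_B\hat g(B)\prod_{i\in B}\xi_i .
\]
Since $\E\xi_i^2=1/3$, the pair $(X,Y)$ is $1/3$-correlated, and $\E(Wg)^2=\Stab(g)$.
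Given $X$, the $\xi_i$ are independent, with densities $(1+X_iv)/2$ on $(-1,1)$.
When $S$ or $A$ occurs together with $\xi$, it refers to $X$.

For majority, the next formula is in \cite{MB2002}; see also \cite{Sauermann2022, KS2026}.
The usual proof applies to any rule.

\begin{lemma}\label{lem:rep}
For every rule $f$,
\begin{equation}\label{eq:rep}
C_f(m)=m\,\E\Bigl(\frac{1+Wf}2\Bigr)^{m-1}=\E\,\Phi(Wf),
\end{equation}
where $\Phi(z)=m2^{-m}\bigl((1+z)^{m-1}+(1-z)^{m-1}\bigr)$.
\end{lemma}

\begin{proof}
Generate the rankings from independent scores, uniform on $(-1,1)$, and let $\xi$ be the scores of one alternative.
Given $\xi$, its comparisons with the $m-1$ rivals are independent copies of $X$, and it wins each with probability $(1+Wf)/2$.
Two alternatives cannot both be winners, which gives the first equality.
The second holds because $Wf$ is an odd function of $\xi$.
\end{proof}

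For $m=3$ and $m=4$, \eqref{eq:rep} becomes Kalai's formula and its known analogue:
\begin{equation}\label{eq:34}
C_f(3)=\tfrac34+\tfrac34\Stab(f),\qquad C_f(4)=\tfrac12+\tfrac32\Stab(f).
\end{equation}

\subsection{Removing one voter}
Let $n$ be odd and let $S'=X_1+\dots+X_{n-1}$, which is even.
With $\sgn0=0$, set
\[
\tau=\PP(S'=0\mid\xi),\qquad w=\E[\sgn S'\mid\xi].
\]
The last voter matters only when the others are tied.
Thus, as in \cite{KS2026},
\begin{equation}\label{eq:tie}
WM=w+\tau\xi_n .
\end{equation}
For an odd polynomial $\psi$, the conditional expectation $\E[\psi(WM)\mid X]$ is an odd function of $S$ alone.
We denote it by $D_\psi(S)$, and write $D$ when $\psi(z)=z$.
For every set $A$,
\begin{equation}\label{eq:first}
\E\bigl[\psi(WM)\,W(M\one_A)\bigr]=\E\bigl[\one_AD_\psi(\abs S)\bigr].
\end{equation}

\begin{lemma}\label{lem:remove}
Let $v$ be independent of $(\xi,X)$, with density $\frac34(1-v^2)$ on $(-1,1)$.
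For odd $1\le k\le n$,
\[
D_\psi(k)=\frac13\sum_{t\ \mathrm{even},\ \abs t<k}\E\bigl[\tau\,\psi'(w+\tau v)\mid S'=t\bigr].
\]
\end{lemma}

\begin{proof}
Changing $X_n$ from $-1$ to $1$ adds $z$ to the conditional density of $\xi_n$ at the point $z$.
By \eqref{eq:tie} and integration by parts,
\begin{align*}
D_\psi(t+1)-D_\psi(t-1)&=\E\Bigl[\int_{-1}^1\psi(w+\tau z)\,z\,dz\Bigm|S'=t\Bigr]\\
&=\tfrac23\,\E\bigl[\tau\,\psi'(w+\tau v)\mid S'=t\bigr].
\end{align*}
Sum over $t$ and use $D_\psi(-k)=-D_\psi(k)$.
\end{proof}

\begin{lemma}\label{lem:loss}
For odd $1\le k\le n$, we have $D(k)\ge\frac13a_n\,\omega(k/\sqrt n)$.
Consequently,
\begin{equation}\label{eq:loss}
\E[\one_AD(\abs S)]\ge0.265\,\ell(A)\qquad\text{for every set }A.
\end{equation}
\end{lemma}

\begin{proof}
Let $q(t)=\E[\tau\mid S'=t]=\PP(Y_1+\dots+Y_{n-1}=0\mid S'=t)$, an even function of $t$.
We first show that $q(t)\ge q(t+2)$ for even $0\le t\le n-3$.
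Condition on $X_1,\ldots,X_{n-2}$, assumed to have sum $t+1$, and put $Z=Y_1+\dots+Y_{n-2}$.
Comparing the two values of $X_{n-1}$ gives
\[
q(t)-q(t+2)=\tfrac13\bigl(\PP(Z=1)-\PP(Z=-1)\bigr).
\]
Write $Z=Z_1+Z_2$, where $Z_2$ collects $t+1$ coordinates with $X_i=1$.
The remaining coordinates form pairs with opposite signs of $X_i$, so $Z_1$ is symmetric.
Its distribution on the even integers is log-concave, since it is a rescaled Bernoulli sum, and hence unimodal.
Also, $\PP(Z_2=j)=2^j\,\PP(Z_2=-j)$.
Therefore $\PP(Z=1)-\PP(Z=-1)$, which equals
\[
\sum_{j>0}\bigl(\PP(Z_2=j)-\PP(Z_2=-j)\bigr)\bigl(\PP(Z_1=j-1)-\PP(Z_1=j+1)\bigr),
\]
is nonnegative.

By Lemma~\ref{lem:remove}, $3D(k)$ is the sum of the $k$ values $q(t)$ with $\abs t<k$.
Hence, on the positive odd integers, $D(k)$ is nondecreasing and $D(k)/k$ is nonincreasing.
With $u=\min(k/\sqrt n,2)$, this gives $D(\abs S)\le D(k)\max(1,\abs s/u)$.
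Since $\abs s\max(1,\abs s/u)\le s^2/u+u/4$, we obtain
\[
\frac{a_n}3=\E[M(Y)s(X)]=\E[D(\abs S)\abs s]\le D(k)\Bigl(\frac1u+\frac u4\Bigr)=\frac{D(k)}{\omega(k/\sqrt n)} .
\]
Finally, \eqref{eq:loss} follows from \eqref{eq:wallis}.
\end{proof}

\subsection{Sets near the tie}
The trivial estimate $\norm{M\one_A}_*^2\le\PP(A)$ is too weak when $A$ lies close to $S=0$.
The following lemma replaces $\PP(A)$ by $\ell(A)$.

\begin{lemma}\label{lem:gain}
Let $(x,y)$ be $\sqrt3/2$-correlated.
For every $n\ge1$ and every $t$,
\begin{equation}\label{eq:atom}
\PP(S(y)=t\mid x)\le\sqrt{2\pi/n}.
\end{equation}
If $n$ is odd, then every set $A$ satisfies
\begin{equation}\label{eq:gain}
\norm{M\one_A}_*^2\le3\ell(A),\qquad \norm{\one_A}_*^2\le6\ell(A).
\end{equation}
\end{lemma}

\begin{proof}
Given $x$, the variables $(1+y_i)/2$ are independent Bernoulli variables.
For $\abs\theta\le\pi$, the characteristic function of each has squared modulus $1-\frac14\sin^2(\theta/2)\le e^{-\theta^2/(4\pi^2)}$.
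Fourier inversion bounds the left side of \eqref{eq:atom} by
\[
\frac1{2\pi}\int_{\mathbb R}e^{-n\theta^2/(8\pi^2)}\,d\theta=\sqrt{2\pi/n}.
\]

Now let $n$ be odd.
In $\E[(M\one_A)(x)(M\one_A)(y)]$, discard the pairs with $S(x)S(y)<0$.
Since $(x,y)$ is exchangeable, we may charge each remaining pair to the point with the larger value of $\abs S$.
This gives
\[
\norm{M\one_A}_*^2\le\E\Bigl[\one_A(x)\Bigl(2\,\PP\bigl(0<S(y)/S(x)<1\mid x\bigr)+\PP\bigl(S(y)=S(x)\mid x\bigr)\Bigr)\Bigr].
\]
There are $(\abs S-1)/2$ odd integers strictly between $0$ and $S$.
By \eqref{eq:atom}, the factor multiplying $\one_A(x)$ is at most $\min(2,\sqrt{2\pi}\abs s)$.
This minimum is at most $3\omega(\abs s)$.
Indeed, $\sqrt{2\pi}(1+s^2/4)<3$ for $\abs s\le4/5$, and $\omega(4/5)>2/3$.
This proves the first bound in \eqref{eq:gain}.
For the second, apply the first to $A\cap\{S>0\}$ and $A\cap\{S<0\}$, and use $\norm{g+g'}_*^2\le2\norm g_*^2+2\norm{g'}_*^2$.
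\end{proof}

\section{Proof of Theorem~\ref{thm01}}\label{sec3}

We begin with the comparison between gain and loss.

\begin{lemma}\label{lem:key}
Let $n$ be odd, $A=-A$, and $h=M\one_A$.
Suppose that $\hat h(\{i\})$ does not depend on $i$ and that $\alpha(A)\le1/64$.
Then
\[
\Stab(h)\le\tfrac45\,\E[\one_AD(\abs S)].
\]
\end{lemma}

\begin{proof}
Write $\alpha=\alpha(A)$ and $\ell=\ell(A)$.
The coefficients $\hat h(\{i\})$ are equal and sum to $\E[hS]=\sqrt n\,\alpha$, so their squares sum to $\alpha^2$.
Since $h$ is odd, all its other nonzero coefficients have degree at least $3$.
Hence, by \eqref{eq:gain},
\[
\Stab(h)\le\frac{\alpha^2}3+\Bigl(\frac{1/3}{\sqrt3/2}\Bigr)^3\norm h_*^2\le\frac{\alpha^2}3+0.172\,\ell .
\]
We have $t^2/\omega(t)\le t+t^2$ for $t>0$, and $\E s^4\le3$.
The Cauchy--Schwarz and H\"older inequalities therefore give
\[
\alpha^2\le\ell\;\E\bigl[\one_A(\abs s+s^2)\bigr]\le\ell\,\bigl(\alpha+3^{1/3}\alpha^{2/3}\bigr)\le0.11\,\ell .
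\]
Thus $\Stab(h)\le0.21\,\ell$.
Since $0.21<\frac45\cdot0.265$, the lemma follows from \eqref{eq:loss}.
\end{proof}

The next lemma is a quantitative form of the theorem.
The case $\alpha(A)>1/64$ is Kalai's argument \cite{Kalai2002}.

\begin{lemma}\label{lem:stability}
Let $n$ be odd, let $f$ be a rule with $\hat f(\{1\})=\dots=\hat f(\{n\})\ge0$, and let $A=\{f\ne M\}$.
Then
\[
\Stab(M)-\Stab(f)\ge
\begin{cases}
1/1000&\text{if }\alpha(A)>1/64,\\
\ell(A)/5&\text{if }\alpha(A)\le1/64.
\end{cases}
\]
\end{lemma}

\begin{proof}
Put $h=M\one_A$ and $\alpha=\alpha(A)$, so that $f=M-2h$.
Then $\E[fs]=a_n-2\alpha\ge0$, and the squares of the coefficients of $f$ of degree one sum to $(a_n-2\alpha)^2$.
By Parseval's identity and oddness,
\[
\Stab(f)\le\tfrac13(a_n-2\alpha)^2+\tfrac1{27}\bigl(1-(a_n-2\alpha)^2\bigr),\qquad \Stab(M)\ge\tfrac13a_n^2 .
\]
If $1/64<\alpha\le a_n/2$, then \eqref{eq:wallis} yields
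\[
27\bigl(\Stab(M)-\Stab(f)\bigr)\ge32\alpha(a_n-\alpha)-(1-a_n^2)\ge\frac{a_n-1/64}2-1+\frac2\pi>0.027 .
\]

If $\alpha\le1/64$, then Lemma~\ref{lem:key} applies to $A$.
Using \eqref{eq:first} and \eqref{eq:loss}, we get
\[
\Stab(M)-\Stab(f)=4\,\E[\one_AD(\abs S)]-4\Stab(h)\ge\tfrac45\,\E[\one_AD(\abs S)]\ge\ell(A)/5 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm01}]
Replacing $f$ by $-f$ if necessary, we may assume that $\hat f(\{i\})\ge0$.
The set $A=\{f\ne M\}$ is nonempty, and $s$ never vanishes, so $\ell(A)>0$.
Lemma~\ref{lem:stability} gives $\Stab(f)<\Stab(M)$, and \eqref{eq:34} completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm02}}\label{sec4}

Until Section~\ref{sec44}, we fix $m\ge3$ and allow constants to depend on $m$.
The polynomial $\Phi$ in \eqref{eq:rep} is even and has nonnegative coefficients.
Thus $\Phi''\ge2\kappa$, where $\kappa=\Phi''(0)/2>0$.

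For a collection of $N$ voters, where $N$ will be $n$ or $n-1$, set
\[
V=\frac1{\sqrt N}\sum_{i=1}^N\xi_i,\qquad Q=\frac1N\sum_{i=1}^N(1-\xi_i^2),\qquad \mu(z)=\erf\bigl(\sqrt3\,z/2\bigr).
\]
Given $\xi$, the sum of the $N$ votes has mean $\sqrt NV$ and variance $NQ$.
As $n\to\infty$, we have $Q\to2/3$ in probability, and $V$ converges in law to a centered normal variable of variance $1/3$.
The Berry--Esseen theorem, applied conditionally on $\xi$, shows that
\begin{equation}\label{eq:clt}
WM-\mu(V)\to0\quad(N=n),\qquad w-\mu(V)\to0,\quad\tau\to0\quad(N=n-1)
\end{equation}
in probability.
These quantities are bounded, so they also tend to zero in $L^3$, as does $Q-2/3$.

\subsection{An asymptotic bound}
We use two published results.

The first is the invariance principle \cite{MOO2010}, in the form given in \cite[Section 11.6]{ODonnell2014}.
Let $F$ be a multilinear polynomial of degree at most $k$ whose squared coefficients sum to at most $1$.
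Suppose that, for each $i$, the squared coefficients of the monomials containing the $i$-th variable sum to at most $\delta$.
Let $Z$ and $Z'$ have independent symmetric coordinates with variance $1$ and fourth moment at most $9$.
Then $\abs{\E\varphi(F(Z))-\E\varphi(F(Z'))}\le K2^k\delta^{1/4}$ for every $1$-Lipschitz $\varphi$, with $K$ absolute.

The second is Borell's inequality \cite{Borell1985}; see also \cite[Chapter 11]{ODonnell2014}.
Let $G$ be a standard Gaussian vector in $\mathbb R^n$, and let $U_\sigma g(z)=\E g(\sigma z+\sqrt{1-\sigma^2}\,G)$ for $0<\sigma<1$.
If $g\colon\mathbb R^n\to[-1,1]$ has Gaussian mean zero, then
\[
\E[(\one_BU_\sigma g)(G)]\le\E[(\one_{B^*}U_\sigma g^*)(G)]
\]
for every Borel set $B$.
Here $g^*(z)=\sgn z_1$, and $B^*$ is the half-space $\{z_1>t\}$ with the same Gaussian measure as $B$.
Taking $B=\{U_\sigma g>u\}$ shows that $\E(U_\sigma g-u)_+\le\E(U_\sigma g^*-u)_+$ for all $u$.
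Both functions have mean zero, so
\begin{equation}\label{eq:borell}
\E\Psi(U_\sigma g(G))\le\E\Psi(U_\sigma g^*(G))\qquad\text{for convex }\Psi.
\end{equation}

The following consequence is proved in the same way as the Majority Is Stablest theorem.

\begin{lemma}\label{lem:asymp}
Let $\Psi$ be convex and Lipschitz on $[-1,1]$.
For any sequence of symmetric rules $f$ with odd $n\to\infty$,
\[
\E\Psi(Wf)\le\E\Psi(WM)+o(1).
\]
\end{lemma}

\begin{proof}
Extend $\Psi$ to a convex Lipschitz function on $\mathbb R$.
For $0<\gamma<1$, let
\[
F_\gamma(z)=\sum_B\gamma^{\abs B}\hat f(B)\prod_{i\in B}z_i .
\]
Truncating $F_\gamma$ at degree $k$ changes it by at most $\gamma^k$ in $L^2$.
By symmetry of $f$, the truncation satisfies the hypothesis of the invariance principle with $\delta=k/n$.
Let $n\to\infty$ and then $k\to\infty$.
For fixed $\gamma$ and Lipschitz $\varphi$, it follows that $\E\varphi(F_\gamma(Z))$ has the same value up to $o(1)$ for $Z=X$, $Z=\sqrt3\,\xi$, and $Z=G$.

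Put $\sigma=1/\sqrt3$ and fix $\gamma\in(\sigma,1)$.
Let $g=\max(-1,\min(1,F_\gamma))$, an odd function.
Since $\abs{F_\gamma(X)}\le1$, taking $\varphi$ to be the distance to $[-1,1]$ gives $\E\abs{F_\gamma(G)-g(G)}\to0$.
Now $Wf=F_\sigma(\sqrt3\,\xi)$ and $F_\sigma=U_{\sigma/\gamma}F_\gamma$, and $U_{\sigma/\gamma}$ is a contraction on Gaussian $L^1$.
By \eqref{eq:borell},
\[
\E\Psi(Wf)=\E\Psi(U_{\sigma/\gamma}g(G))+o(1)\le\E\Psi(U_{\sigma/\gamma}g^*(G))+o(1).
\]
As $\gamma\uparrow1$, the last expectation tends to $\E\Psi(\mu(\sigma G_1))$.
By \eqref{eq:clt}, this is the limit of $\E\Psi(WM)$.
\end{proof}

\subsection{Integration by parts along the log-odds}
We first record an $L^3$ estimate, obtained by the standard induction for hypercontractive inequalities.

\begin{lemma}\label{lem:L3}
For every $g$, we have $\norm{Wg}_3\le\norm g_*$.
\end{lemma}

\begin{proof}
For real $a$ and $b$, we have $\E(a+b\xi_1)^2=a^2+b^2/3$ and $\E(a+b\xi_1)^4\le(a^2+b^2)^2$.
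The Cauchy--Schwarz and arithmetic--geometric mean inequalities give
\[
\E\abs{a+b\xi_1}^3\le(a^2+b^2/3)^{1/2}(a^2+b^2)\le\bigl(a^2+\tfrac79b^2\bigr)^{3/2}.
\]
Write $g=g_0+x_1g_1$, where $g_0$ and $g_1$ do not involve $x_1$.
Then
\[
\norm{Wg}_3^2\le\bigl\|(Wg_0)^2+\tfrac79(Wg_1)^2\bigr\|_{3/2}\le\norm{Wg_0}_3^2+\tfrac79\norm{Wg_1}_3^2 .
\]
By induction, $\norm{Wg}_3^2\le\Stab_{7/9}(g)\le\norm g_*^2$.
\end{proof}

Define
\[
c=\sqrt{3/\pi}\int_{\mathbb R}\Phi''(\mu(z))\,e^{-3z^2}\,dz\ge2\kappa .
\]
The next lemma shows that, for functions supported near the tie, the weight $\Phi''$ can be replaced by the constant $c$.

\begin{lemma}\label{lem:stein}
Let $g_1,g_2\colon\{-1,1\}^N\to\mathbb R$ vanish outside $\{\abs S\le\eta\sqrt N\}$, and let $\zeta$ be a random variable with values in $[-1,1]$.
Then
\begin{multline*}
\bigl|\E[(\Phi''(\zeta)-c)\,Wg_1\,Wg_2]\bigr|\\
\le K\bigl(\eta+\norm{\zeta-\mu(V)}_3+\norm{Q-\tfrac23}_3\bigr)\,\bigl\|\abs{g_1}\bigr\|_*\,\bigl\|\abs{g_2}\bigr\|_*,
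\end{multline*}
where $K$ depends only on $m$.
\end{lemma}

\begin{proof}
Write $H_j=Wg_j$ and $\widetilde H_j=W(g_jS/\sqrt N)$.
We have $\abs{H_j}\le W\abs{g_j}$ and $\abs{\widetilde H_j}\le\eta\,W\abs{g_j}$.
Thus Lemma~\ref{lem:L3} gives
\begin{equation}\label{eq:Hbounds}
\norm{H_j}_3\le\bigl\|\abs{g_j}\bigr\|_*,\qquad \norm{\widetilde H_j}_3\le\eta\,\bigl\|\abs{g_j}\bigr\|_* .
\end{equation}
Since $\Phi''$ is Lipschitz on $[-1,1]$, H\"older's inequality reduces the lemma to the case $\zeta=\mu(V)$.

Consider the operator
\[
\mathcal L=\sum_{i=1}^N(1-\xi_i^2)\,\partial_{\xi_i}.
\]
It generates the common translation of the log-odds $\frac12\log\frac{1+\xi_i}{1-\xi_i}$, the direction singled out in \cite{KS2026}.
The identity $(1-\xi_i^2)\partial_{\xi_i}Wg=\E[(X_i-\xi_i)g(X)\mid\xi]$ gives
\[
\mathcal LH_j=\sqrt N\,(\widetilde H_j-VH_j),\qquad \mathcal LV=\sqrt N\,Q.
\]
Integration by parts on the cube produces no boundary terms, so
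\[
\E\,\mathcal LF=2\sqrt N\,\E[VF]
\]
for every $F\in C^1([-1,1]^N)$.
Taking $F=b(V)H_1H_2$ with $b\in C^1(\mathbb R)$, we obtain
\begin{equation}\label{eq:ibp}
\E\bigl[(Qb'(V)-4Vb(V))H_1H_2\bigr]=-\E\bigl[b(V)(\widetilde H_1H_2+H_1\widetilde H_2)\bigr].
\end{equation}

Now choose
\[
b(z)=\frac32\,e^{3z^2}\int_{-\infty}^z\bigl(\Phi''(\mu(u))-c\bigr)e^{-3u^2}\,du,
\]
which solves the Stein equation $\frac23b'(z)-4zb(z)=\Phi''(\mu(z))-c$.
By the choice of $c$, the integral over $\mathbb R$ vanishes.
The Gaussian tail bound then shows that $b(z)$ and $zb(z)$ are bounded, and hence so is $b'$.
From \eqref{eq:ibp},
\[
\E\bigl[(\Phi''(\mu(V))-c)H_1H_2\bigr]
=\E\bigl[(\tfrac23-Q)b'(V)H_1H_2\bigr]-\E\bigl[b(V)(\widetilde H_1H_2+H_1\widetilde H_2)\bigr].
\]
H\"older's inequality and \eqref{eq:Hbounds} finish the proof.
\end{proof}

\begin{lemma}\label{lem:slope}
For all odd $1\le k\le n$, we have $D_{\Phi'}(k)\ge2\kappa D(k)$.
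Moreover, if $n\to\infty$ and $\eta=\eta_n\to0$, then
\[
D_{\Phi'}(k)=cD(k)+o(k/\sqrt n)
\]
uniformly over odd $1\le k\le\eta\sqrt n$.
\end{lemma}

\begin{proof}
The first assertion follows from Lemma~\ref{lem:remove} and $\Phi''\ge2\kappa$.

For the second, take $N=n-1$, $\zeta=w+\tau v$, and $g_t=\one_{\{S'=t\}}$ for even $t$ with $\abs t<\eta\sqrt n$.
Note that $\abs\zeta\le1$ and $\tau=Wg_0$.
By \eqref{eq:atom}, $\norm{g_t}_*^2=O(1/n)$.
By Stirling's formula, $\sqrt n\,\PP(S'=t)$ is bounded away from zero in this range of $t$.
Lemma~\ref{lem:stein} and \eqref{eq:clt} now give, uniformly in $t$,
\[
\E\bigl[\tau(\Phi''(\zeta)-c)\mid S'=t\bigr]=\frac{\E[(\Phi''(\zeta)-c)\,Wg_0\,Wg_t]}{\PP(S'=t)}=o(n^{-1/2}).
\]
Summing over the $k$ values of $t$ in Lemma~\ref{lem:remove} proves the claim.
\end{proof}

\subsection{Large electorates}

\begin{proof}[Proof of Theorem~\ref{thm02}\,\textup{(a)}]
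Suppose, to the contrary, that along a sequence of odd $n\to\infty$ there are symmetric rules $f\ne\pm M$ with $C_f(m)\ge C(m,n)$.
We may assume that $\hat f(\{i\})\ge0$.
Put $A=\{f\ne M\}$, $h=M\one_A$, and $\ell=\ell(A)>0$.

The function $\Psi(z)=\Phi(z)-\kappa z^2$ is convex.
By \eqref{eq:rep} and Lemma~\ref{lem:asymp},
\[
\kappa\bigl(\Stab(M)-\Stab(f)\bigr)\le\E\Psi(Wf)-\E\Psi(WM)\le o(1).
\]
Lemma~\ref{lem:stability} then shows that $\alpha(A)\le1/64$ for large $n$ and that $\ell\to0$.

Lemmas~\ref{lem:gain} and~\ref{lem:L3} give $\norm{Wh}_3^3=O(\ell^{3/2})$.
Since $Wf=WM-2Wh$, Taylor's formula and \eqref{eq:first} yield
\begin{equation}\label{eq:taylor}
\frac{C(m,n)-C_f(m)}2=\E[\one_AD_{\Phi'}(\abs S)]-\E\bigl[\Phi''(WM)(Wh)^2\bigr]+o(\ell).
\end{equation}
Set $\eta=\ell^{1/4}$ and
\[
A_1=A\cap\{\abs s\le\eta\},\qquad A_2=A\setminus A_1,\qquad h_j=M\one_{A_j},\qquad I_j=\E[\one_{A_j}D(\abs S)].
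\]
Since $\abs s\le2\omega(\abs s)$ on $A_1$, Lemma~\ref{lem:slope} gives
\begin{equation}\label{eq:term1}
\E[\one_AD_{\Phi'}(\abs S)]\ge cI_1+2\kappa I_2-o(\ell).
\end{equation}

We turn to the quadratic term.
We have $\PP(A_2)\le\ell/\omega(\eta)=O(\ell^{3/4})$.
Bonami's inequality $\Stab_r(g)\le\norm g_{1+r}^2$ (see \cite[Chapter 9]{ODonnell2014}) gives
\[
\norm{Wh_2}_2^2\le\PP(A_2)^{3/2}=O(\ell^{9/8}).
\]
By \eqref{eq:gain}, $\norm{Wh_1}_2^2=O(\ell)$, so replacing $h$ by $h_1$ changes the quadratic term by $o(\ell)$.
Apply Lemma~\ref{lem:stein} with $N=n$, $g_1=g_2=h_1$, and $\zeta=WM$.
In view of \eqref{eq:gain} and \eqref{eq:clt}, we find that
\[
\E\bigl[\Phi''(WM)(Wh)^2\bigr]=c\Stab(h_1)+o(\ell).
\]
The set $A_1$ is invariant under negation and under the symmetry group of $f$, and $\alpha(A_1)\le1/64$.
Hence Lemma~\ref{lem:key} gives $\Stab(h_1)\le\frac45I_1$.

Combining these estimates with \eqref{eq:taylor} and \eqref{eq:term1}, and using $c\ge2\kappa$ and \eqref{eq:loss}, we arrive at
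\[
\frac{C(m,n)-C_f(m)}2\ge\frac c5\,I_1+2\kappa I_2-o(\ell)\ge\frac\kappa{10}\,\ell-o(\ell).
\]
The right side is positive for large $n$, a contradiction.
\end{proof}

\subsection{Many alternatives}\label{sec44}

\begin{proof}[Proof of Theorem~\ref{thm02}\,\textup{(b)}]
Fix an odd $n$.
There are finitely many rules, so it suffices to treat one symmetric rule $f\ne\pm M$.

No vector $\lambda\in\mathbb R^n$ satisfies $f(x)\langle\lambda,x\rangle>0$ for all $x$.
Otherwise, averaging $\lambda$ over the symmetry group of $f$ would give such a vector with equal coordinates, forcing $f=\pm M$.
Apply this to the log-odds $\lambda_i=\frac12\log\frac{1+\xi_i}{1-\xi_i}$.
Since $f$ is odd, there is an $x$ with $f(x)=-1$ and $\langle\lambda,x\rangle\ge0$.
Therefore
\[
\frac{1-Wf}2\ge\PP(X=x\mid\xi)=2^{-n}e^{\langle\lambda,x\rangle}\prod_{i=1}^n(1-\xi_i^2)^{1/2}\ge2^{-n}\prod_{i=1}^n(1-\xi_i^2)^{1/2}.
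\]
Choose $\beta$ with $2n/(n+1)<\beta<2$.
For $0<p\le1$ and $m\ge2$, we have $(1-p)^{m-1}\le K_\beta(mp)^{-\beta}$.
Also, $(1-\xi_i^2)^{-\beta/2}$ is integrable.
Thus \eqref{eq:rep} gives
\[
C_f(m)=O(m^{1-\beta})\qquad(m\to\infty).
\]

For majority we need only a simple lower bound, whose order is known to be sharp \cite{Sauermann2022}.
Let $\varepsilon=(2^nm)^{-2/(n+1)}$.
With probability $\varepsilon^n$, every $\xi_i$ exceeds $1-2\varepsilon$, and then
\[
\frac{1-WM}2\le2^n\varepsilon^{(n+1)/2}=\frac1m.
\]
Hence
\[
C(m,n)\ge m\,\varepsilon^n(1-1/m)^{m-1}\ge c_n\,m^{1-2n/(n+1)}
\]
for some $c_n>0$.
By the choice of $\beta$, this exceeds $C_f(m)$ for all large $m$.
\end{proof}

\section*{Use of AI tools}
This paper, including its proofs, was produced by a large language model.
None of the arguments relies on a computer calculation.

\end{document}
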